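\documentclass[aps,prl]{revtex4-2}
\usepackage{amsmath}

\begin{document}

\title{Sharp bounds for the magnetic diagnosis of sonoluminescence}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A magnetic field has been proposed as a probe of the plasma in a sonoluminescing bubble, on the basis of the cyclotron pattern of dilute, optically thin electrons. We derive bounds on the radiative signal that hold at any density, size, optical depth and field strength. They are governed by the Hall ratio $h$, which for free electrons is the cyclotron frequency over the collision rate. The emission of an isothermal spherical bubble varies with direction and linear polarization by at most a factor $1+h^2$, and this factor is attained. Circular polarization is of first order in $h$, and we find its optimal bound for every temperature contrast. A polarization measurement then gives an upper bound on the collision rate or a lower bound on the peak temperature, without a model of the interior flow.
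\end{abstract}

\maketitle

In single bubble sonoluminescence (SBSL), a gas bubble driven by sound emits a short flash of light at each collapse \cite{BHL}. The flash is generally attributed to thermal radiation from partially ionized gas \cite{HGL,TSE}. Spectroscopy and laser probing have since shown that the bubble can contain a dense, opaque plasma \cite{FS,KHALID,BATALLER}. Opacity makes the interior hard to diagnose, because a hot core, such as a converging shock would produce \cite{WU}, can hide behind cooler gas.

Chou and Blackman \cite{CB} proposed an external field $\vec B$ as a probe. Besides a deformation of the shock, they predicted cyclotron emission with the pattern $1+\cos^2\theta$, where $\theta$ is the angle between the field and the line of sight. They suggested that this could bound the plasma parameters. Their formula assumes uncorrelated, optically thin electrons whose cyclotron frequency $\omega_B$ exceeds the plasma frequency $\omega_p$. Later work concerned the mechanical response. Strong fields were found to shift the driving pressures at which SBSL occurs \cite{YOUNG}, the direct couplings were estimated to be weak \cite{DIDONNA}, and a loss mechanism in the liquid was suggested \cite{YASUI}. The wave theory of emission from a stratified bubble \cite{TSE} has no magnetic field.

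Related limits are known in circuit theory and optics. An energy argument of Schaug-Pettersen and Tonning \cite{SPT} limits how much a lossy two-state material can change a scattering amplitude. It has been extended to graphene devices and to general geometries and tensor media \cite{TAMAGNONE,ZANOTTO,BUDGET}; see also \cite{SHIM}. There are also quasistatic weak-field bounds on the Hall effect in composites \cite{KERN}, and approximate scaling laws for nonreciprocal emission from a half-space \cite{JIANG}. That a field circularly polarizes thermal light was pointed out by Kemp \cite{KEMP}.

In this Letter we bound the radiative signal without restriction on density, opacity or size. Let $h$ be the largest Hall ratio in the plasma; for Drude electrons with collision rate $\nu$ it is the largest value of $\omega_B/\nu$. Let $\Theta=\hbar\omega/(e^{\hbar\omega/k_BT}-1)$ be the local Planck factor, and let $I$ and $V$ be the total and circularly polarized intensities. For any axisymmetric bubble, however the field has deformed it,
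\begin{equation}
\frac{|V|}{\sqrt{I^2-V^2}}\le\chi h,\qquad
\chi=\frac{\Theta_{\max}+\Theta_{\min}}{2\sqrt{\Theta_{\max}\Theta_{\min}}},
\label{ODD}
\end{equation}
and
\begin{equation}
\frac{\Theta_{\max}}{\langle\Theta\rangle}\ge\left(\frac{V}{hI}\right)^2,
\label{HOT}
\end{equation}
where $\langle\Theta\rangle$ is the emission divided by the absorption. For an isothermal spherical bubble of Drude plasma,
\begin{equation}
P/P'\le1+h^2 .
\label{EVEN}
\end{equation}
Here $P$ and $P'$ are the powers in any two directions, each polarized in or normal to the plane of $\vec B$ and the line of sight. Either may also be the zero-field power of the same bubble. We extend (\ref{EVEN}) to other media, to nonuniform temperature and to nonlocal electron motion.

Our starting point is the energy argument of Refs.~\cite{SPT,TAMAGNONE,ZANOTTO}. For an isothermal body with a single port, (\ref{ODD}) follows from their results. To our knowledge, the optimal dependence on temperature contrast, the bound (\ref{HOT}), and the second-order bound (\ref{EVEN}) with its extensions are new. Two-state comparisons give only a first-order bound on the anisotropy, which is hundreds of times larger for SBSL.

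{\it Effects of $\vec B$ on the plasma response -}
We work at one frequency, with time factor $e^{-i\omega t}$, and make three assumptions.
(i) The plasma responds linearly, is in local thermal equilibrium, and changes slowly compared with its optical response time.
(ii) The surroundings, including the liquid and a real background permittivity of the gas, are passive, reciprocal, independent of $\vec B$, and do not emit.
(iii) The response is local, and isotropic apart from $\vec B$.

Then $\vec E=\rho\vec j$, and the resistivity $\rho$ is diagonal in the basis formed by the two circular vectors about the local field and the unit vector along it. Its eigenvalues $\rho_+,\rho_-,\rho_\parallel$ have positive real parts. Reversing $\vec B$ transposes $\rho$, which exchanges $\rho_+$ and $\rho_-$. The Hall ratio at the point $x$ is
\begin{equation}
h_x=\frac{|\rho_+-\rho_-|}{2\sqrt{{\rm Re}\,\rho_+\,{\rm Re}\,\rho_-}},\qquad h=\sup_x h_x .
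\label{HALL}
\end{equation}
Its square is the material figure of merit of Refs.~\cite{TAMAGNONE,ZANOTTO}. No particular emission mechanism is assumed. For a Drude plasma, $\rho_\pm=4\pi(\nu-i\omega\pm i\omega_B)/\omega_p^2$ and $h_x=\omega_B/\nu$. We abbreviate
\begin{equation}
\mu=\sqrt{1+h^2},\qquad t=\frac{h}{1+\mu},
\end{equation}
so that $\mu=(1+t^2)/(1-t^2)$ and $h=2t/(1-t^2)$. The local values are $\mu_x$ and $t_x$.

Emission is given by the generalized Kirchhoff law \cite{RYTOV,GUO}, which follows from reciprocity and the fluctuation-dissipation theorem. Launch the time reverse of the detected mode toward the plasma, with $\vec B$ reversed, and let $(E,j)$ be the resulting field and current. Up to fixed constants, the absorbed power $A$ and the power $P$ emitted into the mode are
\begin{equation}
A=\int{\rm Re}(j^*E),\qquad P=\int\Theta\,{\rm Re}(j^*E).
\label{KIRCH}
\end{equation}
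Throughout, $\int$ includes the sum over the three components, and $\|f\|^2=\int|f|^2$.

Now take several such solutions, with the same incident wave and different $\rho$. In a linear combination whose coefficients sum to zero, the incident wave cancels. What remains is a current together with the field it radiates into passive surroundings. Every such combination therefore obeys
\begin{equation}
\int{\rm Re}(j^*E)\le0 .
\label{PASS}
\end{equation}
This is the only property of Maxwell's equations that the bounds require. Diffraction, reabsorption and collective oscillations are all included.

Let the labels 1 and 2 denote the two signs of $\vec B$, with the density and temperature profiles held fixed. Suppose the bubble and its surroundings are axisymmetric, with $\vec B$ in meridional planes. Reflection in the plane containing the axis and the line of sight preserves the profiles and reverses $\vec B$. It also exchanges the two circular polarizations. For a circular analyzer we thus have
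\begin{equation}
I=P_1+P_2,\qquad |V|=|P_1-P_2| .
\label{STOKES}
\end{equation}
For a linear analyzer in or normal to that plane, $P_1=P_2$. The inequalities derived next for $P_1$ and $P_2$ need no symmetry, and hold for any body and detected mode.

{\it Effects of $\vec B$ on circular polarization -}
For each component put $\alpha=({\rm Re}\,\rho_1)^{1/2}|j_1|$ and $\beta=({\rm Re}\,\rho_2)^{1/2}|j_2|$. Then $P_1=\int\Theta\alpha^2$ and $P_2=\int\Theta\beta^2$. We have the identities
\begin{align}
{\rm Re}[(j_1-j_2)^*(E_1-E_2)]&=\alpha^2+\beta^2-{\rm Re}[(\rho_1+\rho_2^*)j_1j_2^*],\nonumber\\
|\rho_1+\rho_2^*|^2&=|\rho_1-\rho_2|^2+4\,{\rm Re}\,\rho_1\,{\rm Re}\,\rho_2 .\nonumber
\end{align}
Applying (\ref{PASS}) to the difference of the two solutions gives
\begin{equation}
\int(\alpha^2+\beta^2-2\mu_x\alpha\beta)\le0 .
\label{KEY}
\end{equation}
Since $\alpha\beta\ge0$, this remains true with $\mu$ in place of $\mu_x$.

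To obtain (\ref{ODD}), define $r>1$ and $\xi>0$ by
\begin{equation}
\frac{r-1}{2\sqrt r}=\chi h,\qquad \xi=\frac{\sqrt{r\,\Theta_{\max}\Theta_{\min}}}{h},
\end{equation}
so that $\xi(r-1)=r(\Theta_{\max}+\Theta_{\min})$. Consider the quadratic form
\begin{equation}
\mathcal Q=\Theta(r\beta^2-\alpha^2)+\xi(\alpha^2+\beta^2-2\mu\alpha\beta).
\label{FORM}
\end{equation}
Its coefficient of $\beta^2$ is positive, and its determinant is
\begin{equation}
(\xi-\Theta)(\xi+r\Theta)-\xi^2\mu^2=r(\Theta-\Theta_{\min})(\Theta_{\max}-\Theta)\ge0 .
\label{DET}
\end{equation}
Hence $\mathcal Q\ge0$ at every point. Integrating and using (\ref{KEY}) gives $P_1\le rP_2$, and by symmetry $P_2\le rP_1$. Together these say
\begin{equation}
\frac{|P_1-P_2|}{2\sqrt{P_1P_2}}\le\chi h ,
\label{CONTRAST}
\end{equation}
which is (\ref{ODD}) by (\ref{STOKES}). The factor $\chi$ is the one familiar from Kantorovich's inequality. At uniform temperature the result is $|V|/I\le h/\sqrt{1+h^2}$, the sine of the Hall angle.

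A cold outer layer makes $\chi$ large even if it absorbs very little, so we also need a bound that weights each region by its absorption. Rewrite (\ref{KEY}) as
\[
\int(\mu_x+1)(\alpha-\beta)^2\le\int(\mu_x-1)(\alpha+\beta)^2 .
\]
Because $\mu_x+1\ge2$ and $\mu_x-1\le h_x^2/2$, it follows that $\|\alpha-\beta\|\le\frac12\|h_x(\alpha+\beta)\|$. The Cauchy-Schwarz inequality gives $|P_1-P_2|\le\|\alpha-\beta\|\,\|\Theta(\alpha+\beta)\|$. Using $(\alpha+\beta)^2\le2(\alpha^2+\beta^2)$, we find
\begin{equation}
\frac{|P_1-P_2|}{P_1+P_2}\le\frac{\langle h_x^2\rangle^{1/2}\langle\Theta^2\rangle^{1/2}}{\langle\Theta\rangle},
\label{VAR}
\end{equation}
where $\langle\cdot\rangle$ is the average with weight $\alpha^2+\beta^2$. In particular $\langle\Theta\rangle=(P_1+P_2)/(A_1+A_2)$. Since $\langle\Theta^2\rangle\le\Theta_{\max}\langle\Theta\rangle$, we obtain (\ref{HOT}), and $h$ there may be replaced by its root mean square.

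{\it Effects of $\vec B$ on the radiation pattern -}
The anisotropy is even in $\vec B$, so we must bound $\bar P=(P_1+P_2)/2$. We compare it with the emission of an {\it isotropic, unmagnetized} reference body, chosen so that it is the same for every direction of the field.

For a scalar $\rho_R$ with positive real part, the map
\begin{equation}
\zeta(\rho)=\frac{\rho-\rho_R}{\rho+\rho_R^*}
\end{equation}
takes the right half-plane onto the unit disk. At each point choose $\rho_R$ to be the midpoint of $\rho_+$ and $\rho_-$ in the hyperbolic metric of the half-plane. Then $\zeta(\rho_+)=-\zeta(\rho_-)$. We require
\begin{equation}
|\zeta(\rho_\pm)|\le t,\qquad|\zeta(\rho_\parallel)|\le t^2,\qquad|\zeta(\rho_0)|\le t^2,
\label{HYP}
\end{equation}
where $\rho_0$ is the zero-field resistivity.

For a Drude plasma, the reference is the same plasma with $\nu$ replaced by $(\nu^2+\omega_B^2)^{1/2}$. Direct substitution gives $\zeta(\rho_\pm)=\pm it_x$ and $\zeta(\rho_\parallel)=\zeta(\rho_0)=-t_x^2$, so (\ref{HYP}) holds. For any other medium, we enlarge $h$ in this section, if necessary, until (\ref{HYP}) holds. If $\rho$ is smooth in $B$, the last two quantities in (\ref{HYP}) are $O(B^2)$, and the enlarged $h$ is still $O(B)$.

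For each component introduce the wave amplitudes
\begin{equation}
a=\frac{E+\rho_R^*j}{2\sqrt{{\rm Re}\,\rho_R}},\qquad
b=\frac{E-\rho_Rj}{2\sqrt{{\rm Re}\,\rho_R}} .
\label{AB}
\end{equation}
They satisfy $b=\zeta a$ and ${\rm Re}(j^*E)=|a|^2-|b|^2$. The reference solution has $b_R=0$ and $A_R=\|a_R\|^2$. Write $a_e=(a_1+a_2)/2$ and $a_o=(a_1-a_2)/2$, and likewise for $b$.

On a circular component $\zeta$ changes sign with the field, so $b_e=\zeta a_o$ and $b_o=\zeta a_e$, with $|\zeta|\le t$. On the parallel component, and on all components at zero field, $b_e=\zeta a_e$ and $b_o=\zeta a_o$, with $|\zeta|\le t^2$. In both cases
\begin{equation}
t^{-2}|b_e|^2+|b_o|^2\le t^2|a_e|^2+|a_o|^2 .
\label{LOCAL}
\end{equation}
Next apply (\ref{PASS}) twice, once to the odd part and once to the even part minus the reference solution:
\begin{equation}
\|a_o\|\le\|b_o\|,\qquad\|a_e-a_R\|\le\|b_e\| .
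\label{TWO}
\end{equation}
Put $p=\|a_e\|$ and $q=\|b_e\|$. Equations (\ref{LOCAL}) and (\ref{TWO}) give
\begin{equation}
q\le t^2p,\qquad p-q\le\|a_R\|\le p+q .
\label{PQ}
\end{equation}

The mean absorption is
\[
\bar A=\tfrac12(A_1+A_2)=p^2-q^2+\|a_o\|^2-\|b_o\|^2 .
\]
From (\ref{TWO}) and (\ref{PQ}),
\[
\bar A\le(p-q)^2\,\frac{p+q}{p-q}\le\mu A_R .
\]
From (\ref{LOCAL}) and the inequality $(p+q)^2\le(1+t^2)(p^2+q^2/t^2)$,
\[
\bar A\ge(1-t^2)\left(p^2+\frac{q^2}{t^2}\right)\ge\frac{(p+q)^2}{\mu}\ge\frac{A_R}{\mu}.
\]
Thus, for an isothermal body of any shape,
\begin{equation}
\mu^{-1}P_R\le\bar P\le\mu P_R ,
\label{SANDWICH}
\end{equation}
and the zero-field power lies in the same interval.

For a spherical bubble in a uniform field, the reference body is spherical and isotropic. Then $P_R$ is the same for all directions and polarizations, while $\bar P$ is the actual power in either principal linear polarization. Since $\mu^2=1+h^2$, this proves (\ref{EVEN}). Adding the two polarizations gives
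\begin{equation}
\frac{I(\theta)}{I(\theta')}\le1+h^2,\qquad
\frac1{1+h^2}\le\frac{I(\theta)}{I_{B=0}}\le1+h^2 .
\label{PATTERN}
\end{equation}

The effect remains of second order when the temperature is not uniform. We write
\[
\bar P-P_R=\int\Theta\left(|a_e|^2-|a_R|^2-|b_e|^2\right)+\int\Theta\left(|a_o|^2-|b_o|^2\right).
\]
By (\ref{TWO}), the two integrals are bounded in modulus by $\Theta_{\max}(2q\|a_R\|+q^2)$ and $\Theta_{\max}\|b_o\|^2$. The relations preceding (\ref{LOCAL}) give $\|b_o\|^2\le t^2p^2+t^4\|a_o\|^2$, and hence $\|b_o\|^2\le t^2p^2/(1-t^4)$. Also $p\le\|a_R\|/(1-t^2)$ by (\ref{PQ}). Collecting terms,
\begin{equation}
|\bar P-P_R|\le\frac{h^2}{4}\left(2-t^2+\frac1{1-t^4}\right)\Theta_{\max}A_R
\le\frac34h^2\,\Theta_{\max}A_R ,
\label{NONISO}
\end{equation}
where the last step holds for $h\le1$. In a spherical bubble with any radial temperature profile, two of the powers in (\ref{EVEN}) then differ by at most $\frac32h^2\Theta_{\max}A_R$.

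{\it Emitters that attain the bounds -}
Consider a uniform Drude sphere much smaller than the wavelength, so that radiation damping is negligible. Let $\epsilon_g$ and $\epsilon_l$ be the permittivities of the background gas and the liquid. The depolarizing field adds a restoring force with frequency $\omega_0=\omega_p/\sqrt{\epsilon_g+2\epsilon_l}$ \cite{DKK}. The three dipole components then absorb in proportion to
\[
L_m=\frac1{1+(\Delta-mh)^2},\qquad\Delta=\frac{\omega^2-\omega_0^2}{\nu\omega},\qquad m=0,\pm1 .
\]
With a common factor omitted, (\ref{KIRCH}) gives
\begin{align}
P_\perp&=\tfrac12(L_1+L_{-1}),\qquad P_\parallel=P_\perp\cos^2\theta+L_0\sin^2\theta,\nonumber\\
|V|&=|(L_1-L_{-1})\cos\theta| .
\label{SPHERE}
\end{align}

At $\Delta=0$ and $\theta=\pi/2$ we have $P_\parallel/P_\perp=1+h^2$, which is equality in (\ref{EVEN}). At $\Delta=\mu$ and $\theta=0$ we have $|V|/I=h/\mu$, which is equality in (\ref{ODD}) for $\chi=1$. For unpolarized detection at $\Delta=0$, $I(\pi/2)/I(0)=1+h^2/2$. The coefficient of $h^2$ in the first bound of (\ref{PATTERN}) is therefore optimal to within a factor of two. The pattern of Ref.~\cite{CB} is recovered at $\Delta=h\gg1$.

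We now show that (\ref{CONTRAST}) is optimal for every $h$ and $\chi$. Place two small Drude spheres on a line parallel to $\vec B$. Take their separation large compared with their radii and small compared with the wavelength, and drive them with circular polarization about this line. Scale the two dipole currents so that their squared moduli are the absorbed powers. For the two signs of the field, the current vectors $u$ and $v$ obey
\begin{equation}
(1+iS+ih)u=f=(1+iS-ih)v .
\label{DIMER}
\end{equation}
The real symmetric $2\times2$ matrix $S$ contains the detunings and the dipole coupling, in units of $\nu$. As $\nu\to0$ at fixed $h$, its entries can be set freely through the densities and the separation. The sign of the coupling can be absorbed into one current. Any drive $f$ can be made from two counterpropagating waves.

Choose positive numbers $\alpha_k,\beta_k$, for $k=1,2$, such that
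\begin{equation}
\sum_k(\alpha_k^2+\beta_k^2-2\mu\alpha_k\beta_k)=0 .
\label{EQUAL}
\end{equation}
Set $u_k=\alpha_ke^{i\psi_k}$ and $v_k=\beta_ke^{i(\psi_k+\vartheta)}$, with $\tan\vartheta=h$. Choose the phases $\psi_k$ so that $w=u-v$ has components $(w_1,iw_2)$ with $w_1,w_2>0$. Equation (\ref{DIMER}) reduces to $Sw=y$, where $y=iw-h(u+v)$. The real matrix with columns ${\rm Re}\,y/w_1$ and ${\rm Im}\,y/w_2$ solves this equation. It is symmetric precisely when ${\rm Im}(w^\dagger y)=0$, and ${\rm Im}(w^\dagger y)$ equals the left side of (\ref{EQUAL}). So every choice satisfying (\ref{EQUAL}) is realized.

Give the spheres the Planck factors $\Theta_{\min}<\Theta_{\max}$. At these two values the determinant (\ref{DET}) vanishes, and we take each $(\alpha_k,\beta_k)$ to be a null vector of $\mathcal Q$. Then $\alpha^2/\beta^2=(\xi+r\Theta)/(\xi-\Theta)$. By (\ref{FORM}), each term of (\ref{EQUAL}) has the sign of $\alpha^2-r\beta^2$, which is the sign of $2\Theta-\Theta_{\min}-\Theta_{\max}$. The two signs are opposite, so the null vectors can be scaled to satisfy (\ref{EQUAL}). Summing $\mathcal Q=0$ over the spheres gives $P_1=rP_2$, as required.

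If instead one sphere has $\Theta=0$ and $\alpha=\beta$, then (\ref{EQUAL}) fixes $|\alpha-\beta|$ on the other to be $t\|\alpha+\beta\|$. As $h\to0$, the contrast $|P_1-P_2|/(P_1+P_2)$ is then asymptotic to $h(\Theta_{\max}/\langle\Theta\rangle)^{1/2}$. The constant in (\ref{HOT}) is thus also optimal, among arbitrary bodies and detected modes.

{\it Effects of electron kinetics -}
Real collision rates depend on speed. Let $\mathcal C$ be a linearized collision operator of Boltzmann or Landau type, independent of the field. It is nonnegative, self-adjoint and invariant under rotations. By the spectral theorem, the local conductivities are $1/\rho_\pm=\sigma(\omega\mp\omega_B)$, where
\[
\sigma(\omega)=\int\frac{dg(\lambda)}{\lambda-i\omega},\qquad dg\ge0 .
\]
The Cauchy-Schwarz inequality gives
\[
|\sigma(\omega_1)-\sigma(\omega_2)|^2\le(\omega_1-\omega_2)^2\,
\frac{{\rm Im}\,\sigma(\omega_1)}{\omega_1}\,\frac{{\rm Im}\,\sigma(\omega_2)}{\omega_2}.
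\]
The expression (\ref{HALL}) is unchanged under $\rho\to1/\rho$, so
\begin{equation}
h_x\le\frac{\omega_B}{\sqrt{\nu(\omega-\omega_B)\,\nu(\omega+\omega_B)}},\qquad
\nu(\omega)=\frac{\omega\,{\rm Re}\,\sigma}{{\rm Im}\,\sigma}.
\label{NUEFF}
\end{equation}
The rate that enters (\ref{ODD}) and (\ref{HOT}) is therefore the effective optical collision rate. It is positive even though fast electrons collide rarely.

Chou and Blackman also considered mean free paths longer than the emitting region, for which assumption (iii) fails. The isothermal bounds extend to this regime. Let the electrons be confined by a potential $U$, with distribution $f_0(1+\phi)$ and $f_0\propto\exp[-(m_ev^2/2+U)/k_BT]$. In a uniform field the linearized kinetic equation is
\begin{equation}
(\mathcal C+\omega_B\partial_\varphi)\phi=F,\qquad
F\equiv(i\omega-\mathcal D)\phi-\frac{e\,\vec v\cdot\vec E}{k_BT}.
\end{equation}
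Here $\varphi$ is the gyrophase and $\mathcal D=\vec v\cdot\nabla-m_e^{-1}\nabla U\cdot\partial_{\vec v}$. The operator $\mathcal D$ is antisymmetric with weight $f_0$. Therefore
\[
k_BT\,{\rm Re}\int f_0\,\phi^*F\,d^3x\,d^3v=\int{\rm Re}(j^*E),
\]
and the pair $(F,\phi)$ obeys (\ref{PASS}) in place of $(E,j)$. Kirchhoff's law $P=\Theta A$ holds for an isothermal body whether or not its response is local.

On an eigenfunction of $\mathcal C$ with eigenvalue $\lambda$ and angular numbers $(l,m)$, we have $F=(\lambda+im\omega_B)\phi$. Each eigenfunction thus acts as a component with $\rho=\lambda(1\pm i\eta)$, where $\eta=m\omega_B/\lambda$. Suppose that $\lambda\ge l\nu_*$ for some $\nu_*>0$, and put $h=\omega_B/\nu_*$, so that $|\eta|\le h$. Components with $\lambda=0$ have $F=0$ and drop out. The derivation of (\ref{KEY}) is then unchanged.

For the even part, take the reference to be the unmagnetized gas with collision operator $\mu\mathcal C$. Insert $\rho_R=\mu\lambda$, $F_e=\lambda(\phi_e+i\eta\phi_o)$ and $F_o=\lambda(\phi_o+i\eta\phi_e)$ in (\ref{AB}). The terms in $|\phi_e|^2$ and the cross terms cancel, and
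\[
t^2|a_e|^2+|a_o|^2-t^{-2}|b_e|^2-|b_o|^2=\lambda\left(1-\frac{\eta^2}{h^2}\right)|\phi_o|^2\ge0 .
\]
This is (\ref{LOCAL}), from which (\ref{SANDWICH}) follows as before.

Hence (\ref{ODD}) with $\chi=1$, and (\ref{EVEN}), hold with finite orbits, Doppler broadening and all cyclotron harmonics included. The Fokker-Planck operator of Lenard and Bernstein \cite{LB} has $\lambda=(2n+l)\nu$ with $n\ge0$, so $\nu_*=\nu$. Adding further collision processes preserves the condition. Coulomb collisions alone do not satisfy it, and for them we have established only the local results.

{\it Discussion -}
In an isothermal spherical bubble, the twofold anisotropy of the pattern $1+\cos^2\theta$ requires $h\ge1$, and the field can add at most $h^2$ times the zero-field emission. Reference \cite{CB} takes $\omega_B=1.3\times10^{13}$ s$^{-1}$ and a collisional width of $7\times10^{12}$ s$^{-1}$, and estimates a cyclotron power about $10^{12}$ times the bremsstrahlung in the same band. With that width as $\nu$, Eq.~(\ref{PATTERN}) limits this ratio to $3.5$.

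Collisions in an actual bubble are faster. An atomic density of $2\times10^{22}$ cm$^{-3}$, an electron speed of $10^8$ cm/s and a cross section of $4\times10^{-16}$ cm$^2$ \cite{TSE} suggest $\nu\sim10^{15}$ s$^{-1}$. At 20 T this gives $h\approx3.5\times10^{-3}$. The isothermal anisotropy is then at most about $10^{-5}$, while the circular polarization can exceed $10^{-3}$. At the shot noise limit, a five standard deviation detection of a $10^{-3}$ polarization needs about $3\times10^7$ photons, against roughly $10^{12}$ for the anisotropy. The polarization also changes sign with $\vec B$, and it can be measured in the visible. The bounds survive integration over the flash when $h$ and $\chi$ take their largest values and the averages in (\ref{VAR}) include time.

Three inferences follow. First, a polarization $\Pi=|V|/I$ from a Drude plasma requires that somewhere
\begin{equation}
\nu\le\chi\,\omega_B\,\frac{\sqrt{1-\Pi^2}}{\Pi}.
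\end{equation}
This is a lower bound on the electron mobility, and it needs no knowledge of the electron density or of the bubble radius.

Second, if a lower bound on $\nu$ is known, a value $\Pi>h$ proves that the plasma is not isothermal. By (\ref{HOT}), some region then has a Planck factor at least $(\Pi/h)^2$ times the apparent value $\langle\Theta\rangle$. The latter is the ratio of emission to absorption, and absorption can be probed with a laser \cite{KHALID,BATALLER}. As an illustration in ray optics, view an opaque core along $\vec B$ through a cold Drude layer of optical depth $\tau$. The two circular components have depths proportional to $[\nu^2+(\omega\mp\omega_B)^2]^{-1}$. To first order in $B$, this gives $\Pi=2\tau\omega\omega_B/(\omega^2+\nu^2)$. For $\nu\simeq\omega$ it exceeds $h$ once $\tau>1$, which is just when the core becomes hidden.

Third, an anisotropy larger than (\ref{PATTERN}) or (\ref{NONISO}) allows must come from nonspherical profiles. This separates the two effects proposed in Ref.~\cite{CB}, deformation and cyclotron emission.

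We have not calculated the deformation itself, and the bounds do not determine the size of the emitter. A null result is not informative on its own, since $V$ vanishes at $\Delta=0$ in (\ref{SPHERE}). Assumption (ii) omits the Faraday effect of water, which splits the refractive indices by about $10^{-5}$ at 20 T. Its effect at the bubble wall would have to be calibrated in any search for signals of that size.

\begin{thebibliography}{99}
\bibitem{BHL} M. P. Brenner, S. Hilgenfeldt, and D. Lohse, Rev. Mod. Phys. {\bf 74}, 425 (2002).
\bibitem{HGL} S. Hilgenfeldt, S. Grossmann, and D. Lohse, Nature {\bf 398}, 402 (1999).
\bibitem{TSE} W.-K. Tse and P. T. Leung, arXiv:cond-mat/0606359.
\bibitem{FS} D. J. Flannigan and K. S. Suslick, Nature {\bf 434}, 52 (2005).
\bibitem{KHALID} S. Khalid, B. Kappus, K. Weninger, and S. Putterman, Phys. Rev. Lett. {\bf 108}, 104302 (2012).
\bibitem{BATALLER} A. Bataller, B. Kappus, C. Camara, and S. Putterman, Phys. Rev. Lett. {\bf 113}, 024301 (2014).
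\bibitem{WU} C. C. Wu and P. H. Roberts, Phys. Rev. Lett. {\bf 70}, 3424 (1993).
\bibitem{CB} T. Chou and E. G. Blackman, Phys. Rev. Lett. {\bf 76}, 1549 (1996); arXiv:cond-mat/9512085.
\bibitem{YOUNG} J. B. Young, T. Schmiedel, and W. Kang, Phys. Rev. Lett. {\bf 77}, 4816 (1996).
\bibitem{DIDONNA} B. A. DiDonna, T. A. Witten, and J. B. Young, arXiv:cond-mat/9705239.
\bibitem{YASUI} K. Yasui, Phys. Rev. E {\bf 60}, 1759 (1999).
\bibitem{SPT} T. Schaug-Pettersen and A. Tonning, IRE Trans. Circuit Theory {\bf 6}, 150 (1959).
\bibitem{TAMAGNONE} M. Tamagnone, A. Fallahi, J. R. Mosig, and J. Perruisseau-Carrier, Nat. Photonics {\bf 8}, 556 (2014).
\bibitem{ZANOTTO} S. Zanotto, F. Morichetti, and A. Melloni, Laser Photonics Rev. {\bf 9}, 666 (2015).
\bibitem{BUDGET} A. Nadarloo and M. Gholami Ahangaran, arXiv:2612.01536.
\bibitem{SHIM} H. Shim {\it et al.}, arXiv:2112.10816.
\bibitem{KERN} C. Kern and G. W. Milton, arXiv:2509.01593.
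\bibitem{JIANG} Y. Jiang, Y. Zhao, L. Zhu, and B. Yan, arXiv:2606.14861.
\bibitem{KEMP} J. C. Kemp, Astrophys. J. {\bf 162}, 169 (1970).
\bibitem{RYTOV} S. M. Rytov, Yu. A. Kravtsov, and V. I. Tatarskii, {\it Principles of Statistical Radiophysics}, Vol. 3 (Springer, Berlin, 1989).
\bibitem{GUO} C. Guo, B. Zhao, and S. Fan, Phys. Rev. X {\bf 12}, 021023 (2022).
\bibitem{DKK} G. Dresselhaus, A. F. Kip, and C. Kittel, Phys. Rev. {\bf 100}, 618 (1955).
\bibitem{LB} A. Lenard and I. B. Bernstein, Phys. Rev. {\bf 112}, 1456 (1958).
\end{thebibliography}

\end{document}
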